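\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Qbar}{\overline{\bQ}}
\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title[An optimal small value estimate for translations]
{The optimal exponent in a small value estimate\\ for translations by rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11J85; Secondary 11J81}

\begin{abstract}
Nguyen and Roy proved that a point of $\bC\times\bC^*$ is algebraic if
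integer polynomials of every large degree are small enough at its
translates by multiples of a rational point. They asked whether the
exponent given by Dirichlet's box principle is always the true threshold.
We show that it is, and we extend the result to the whole range of norms
in which that principle applies. Our estimate is best possible up to a
constant factor in the range that they considered, and up to a power of a
logarithm in the rest.
\end{abstract}

\maketitle

\section{Introduction}

Throughout this paper, we fix points
\[
 (\xi,\eta)\in\bC\times\bC^* \et (r,s)\in\bQ\times\bQ^*,
 \quad\text{where $r\neq0$ and $s\neq\pm1$.}
\]
We write $\|P\|$ for the maximum of the absolute values of the
coefficients of a polynomial $P$. Given real parameters
$\sigma,\beta,\kappa$, we consider non-zero polynomials
$P_D\in\bZ[X_1,X_2]$ with
\begin{equation}\label{hyp}
 \deg P_D\le D,\quad \|P_D\|\le e^{D^\beta},\quad
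 \max_{0\le i<\kappa D^\sigma}|P_D(\xi+ir,\eta s^i)|\le e^{-U_D}.
\end{equation}
The problem is to find how large $U_D$ must be for the existence of such
polynomials to force $\xi$ and $\eta$ to be algebraic. Our main result is
the following.

\begin{thm}\label{main}
Let $1\le\sigma<2$, $\beta\ge2\sigma-1$ and $\kappa>1$. Put
\[
 U_D=\begin{cases}
   C\,D^{2+\beta-\sigma} &\text{if $\beta\ge\sigma+1$,}\\
   D^{2+\beta-\sigma}(\log D)^{50} &\text{if $\beta<\sigma+1$,}
 \end{cases}
\]
where $C\ge1$ is a sufficiently large constant depending only on
$\xi,\eta,r,s,\sigma,\beta,\kappa$. If \eqref{hyp} has a non-zero
solution $P_D\in\bZ[X_1,X_2]$ for every large integer $D$, then
$\xi,\eta\in\Qbar$, and all the values of $P_D$ in \eqref{hyp} are zero
when $D$ is large enough.

In particular, these conclusions hold with $U_D=D^\nu$ for any
$\nu>2+\beta-\sigma$.
\end{thm}

The closest earlier result is that of Nguyen and Roy
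\cite[Theorem 1.1]{NR}, which sharpens \cite[Theorem 1.1.5]{Ng} and adapts
the method of Roy \cite{R}. It uses $4\lfloor D^\sigma\rfloor$ translates
and $U_D=D^\nu$, and it requires $\beta>\sigma+1$ and
\[
 \nu>2+\beta-\sigma+
 \max\Big\{0,\ \frac{(\sigma-1)(3-2\sigma)}{2+\beta-2\sigma}\Big\}.
\]
At the end of their introduction, Nguyen and Roy ask whether the last term
can be dropped for all $\sigma\in[1,2)$. Theorem \ref{main} gives a
positive answer, and it weakens the condition $\beta>\sigma+1$ to
$\beta\ge2\sigma-1$.

The next statement shows that the exponent $2+\beta-\sigma$ cannot be
lowered. It also shows that, for $\beta<2\sigma-1$, solvability of
\eqref{hyp} with $U_D=D^\nu$ does not depend on the nature of
$(\xi,\eta)$, except possibly for one value of $\nu$.

\begin{prop}\label{sharp}
Let $1\le\sigma<2$, $\beta\ge1$, $\kappa>1$ and $\nu>0$. For any
$(\xi,\eta)$, the following holds when $D$ is large enough.
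\begin{itemize}
\item[(i)] If $\beta>2\sigma-1$, then \eqref{hyp} has a non-zero solution
 with $U_D=D^{2+\beta-\sigma}/(5\kappa)$.
\item[(ii)] If $\beta\le2\sigma-1$, $|s|<1$ and $\nu<(3+\beta)/2$, it has
 a non-zero solution with $U_D=D^\nu$.
\item[(iii)] If $\beta<2\sigma-1$, and if $|s|>1$ or $\nu>(3+\beta)/2$, it
 has no non-zero solution with $U_D=D^\nu$.
\end{itemize}
\end{prop}

Part (i) is the application of the box principle mentioned in \cite{NR}.
The proof of the proposition is given at the end of Section
\ref{sec:interp}. The conditions $\sigma\ge1$ and $\kappa>1$ of the theorem
are needed as well. Indeed, take $\xi=0$, let $\eta$ be arbitrary, and let
$q$ be a denominator of $r$. For large $D$, the polynomial
$\prod_{0\le i<\kappa D^\sigma}q(X_1-ir)$ satisfies \eqref{hyp} for every
$U_D$ if $\sigma<1\le\beta$, and also if $\sigma=\kappa=1<\beta$.

We do not know whether the logarithmic factor can be removed when
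$\beta<\sigma+1$, and we have not optimized its exponent. We make no claim
about the analogous estimate for derivatives \cite[Theorem 1.1]{R}.

As in \cite{R} and \cite{NR}, the proof starts from the smallness of a
resultant, which produces algebraic points near the translates of
$(\xi,\eta)$. We also take from \cite{NR} an interpolation lemma and the
idea behind Proposition \ref{interp:prop}. The difficulty is that the
proximity so obtained may be shared among many conjugate points, lying near
different translates. We rule this out by a separation inequality for the
common zeros of two polynomials (Proposition \ref{separation}). It is a
variant of Mahler's Vandermonde argument \cite{Mah}; see \cite{EMT} for
other multivariate bounds of this kind. A single conjugate then carries
most of the proximity, and the classical argument of Gel'fond \cite{Ge}
concludes.

When $\beta<\sigma+1$, most translates of $P_D$ have too large a norm to be
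used. We deal with this by working in $\bP^1\times\bP^1$, where
interpolation is cheaper, and by translating each factor of $P_D$, and each
algebraic point, only as far as its own height permits. The case
$\beta\ge\sigma+1$ needs neither Proposition \ref{pair:prop}~(ii) nor
Proposition \ref{approx2}.


\section{Notation and preliminary remarks}\label{sec:not}

Let $1\le\sigma<2$, $\beta\ge1$ and $\kappa>1$. The constants implied by
$O$, $\ll$, $\gg$ and $\asymp$ depend only on
$\xi,\eta,r,s,\sigma,\beta,\kappa$, and the integer $D$ is always assumed
to be large in terms of these. We set
\[
 T=\lceil\kappa D^\sigma\rceil \et \Lambda=\log D,
\]
so that $\kappa D\le T\le D^2$. We equip $\bC^2$ with the maximum norm and
define
\[
 \tau(x,y)=(x+r,sy),\qquad \gamma_i=\tau^i(\xi,\eta)\quad(i\in\bZ),
 \qquad \Phi(F)=F\circ\tau\quad(F\in\bC[X_1,X_2]).
\]
The map $\tau^j$ distorts distances by a factor of at most $e^{O(|j|)}$,
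and it extends to an automorphism of $\bP^1\times\bP^1$.

Let $q\ge1$ be a common denominator of $r$ and $s$. If
$F\in\bZ[X_1,X_2]$ is non-zero, with degree at most $D$ and degree $b$ in
$X_2$, and if $0\le j\le T$, then $F^{[j]}=q^{D+bj}\Phi^j(F)$ has integer
coefficients and satisfies
\begin{equation}\label{translate}
 \log\|F^{[j]}\|\le\log\|F\|+O(bj+D\Lambda),\qquad
 |F^{[j]}(\gamma_i)|\le e^{O(DT)}|F(\gamma_{i+j})|.
\end{equation}

We denote by $E_{k,l}$ the space of complex polynomials of degree at most
$k$ in $X_1$ and at most $l$ in $X_2$. We identify its elements with forms
of bidegree $(k,l)$ on $\bP^1\times\bP^1$. For $F\in E_{k,l}$ and
$\alpha=(x,y)\in\bC^2$, we put
\[
 |F|_\alpha=\frac{|F(x,y)|}{\max\{1,|x|\}^k\max\{1,|y|\}^l},
\]
and we extend this by continuity to all
$\alpha\in(\bP^1\times\bP^1)(\bC)$. This quantity is multiplicative when
the bidegrees are added. For any $\alpha$, each space $E_{k,l}$ contains a
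monomial $M$ with $|M|_\alpha=1$.

For an algebraic point $\alpha=(x,y)$ of $\bP^1\times\bP^1$, we put
$d(\alpha)=[\bQ(\alpha):\bQ]$ and $h(\alpha)=h(x)+h(y)$, where $h$ is the
absolute logarithmic Weil height. As $h(s)\ge\log2$, we have, for
$\alpha=(x,y)\in\Qbar^2$ and $j\in\bZ$,
\begin{equation}\label{heights}
 |h(\tau^j\alpha)-h(\alpha)|\ll|j|,\qquad
 h(\alpha)+h(\tau^j\alpha)\ge|j|\log2\quad\text{if $y\neq0$.}
\end{equation}
If $Z$ is the set of conjugates of $\alpha$, then $\tau^jZ$ is the set of
conjugates of $\tau^j\alpha$. The sets $\tau^jZ$ $(j\in\bZ)$ are pairwise
disjoint, since the first coordinate has a different mean on each of them.

If $z\neq0$ lies in a number field of degree $d$, the sum of
$\log|\iota(z)|$ over any set of complex embeddings $\iota$ of that field
is at least $-d\,h(z)$. This gives the following two forms of Liouville's
inequality (see \cite[Chapter 3]{Wa}). For distinct
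$\alpha,\alpha'\in\Qbar^2$,
\begin{equation}\label{liou1}
 \log\|\alpha-\alpha'\|\ge-d(\alpha)d(\alpha')(1+h(\alpha)+h(\alpha')).
\end{equation}
If $F\in E_{D,D}$ has integer coefficients and $F(\alpha)\neq0$, then, for
any set $Z_0$ of conjugates of $\alpha$,
\begin{equation}\label{liou2}
 \sum_{\alpha'\in Z_0}\log|F(\alpha')|
 \ge-d(\alpha)\big(\log\|F\|+2\log(D+1)+Dh(\alpha)\big).
\end{equation}

We will use two auxiliary real parameters $Y$ and $U$, always subject to
\begin{equation}\label{YU}
 Y\ge\max\{T\Lambda,\ T^2/D\} \et K:=\frac{TU}{D^2Y}\ge1.
\end{equation}
In particular $U\ge Y\ge D\Lambda$. No implied constant depends on $Y$ or
$U$. The \emph{weight} of an algebraic point $\alpha$, and that of a finite
set $B$ of such points, are
\[
 w(\alpha)=Y+Dh(\alpha) \et w(B)=\sum_{\alpha\in B}w(\alpha).
\]
We measure the proximity of $\alpha\in\bC^2$ to $\gamma_i$ by
\[
 a_i(\alpha)=\min\big\{U,\ \max\{0,-\log\|\tau^{-i}\alpha-\gamma_0\|\}\big\},
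\]
and we put $a_i(\alpha)=0$ at the other points of $\bP^1\times\bP^1$. Then
$a_{i+j}(\tau^j\alpha)=a_i(\alpha)$. Since $r\neq0$ and $\eta\neq0$, a point
$\alpha$ satisfies $a_i(\alpha)\ge Y$ for at most one $i$, and then
$\alpha\in\bC\times\bC^*$. Since $Y\ge T\Lambda$, we also have, for
$0\le i<T$,
\begin{equation}\label{close}
 a_i(\alpha),\,a_i(\alpha')\ge A\ge Y
 \quad\Longrightarrow\quad
 \|\alpha-\alpha'\|\le e^{O(T)-A}\le e^{-A/2}.
\end{equation}

We end this section with two elementary lemmas.

\begin{lemma}\label{factors}
Let $F\neq\pm X_2$ be an irreducible element of $\bZ[X_1,X_2]$ of positive
degree. Then the polynomials $\Phi^j(F)$ $(j\in\bZ)$ are pairwise
non-proportional. If $F'\in\bZ[X_1,X_2]$ is a non-zero constant multiple of
$\Phi^j(F)$, then
\[
 |j|\deg_{X_2}(F)\log2\le\log\|F\|+\log\|F'\|.
\]
\end{lemma}

\begin{proof}
Write $F=\sum_{k=0}^bf_k(X_1)X_2^k$ with $f_0f_b\neq0$. Let $z(F)$ be the
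leading coefficient of $f_b$ divided by that of $f_0$. Then
$h(z(F))\le\log\|F\|$, the same holds for $F'$, and $z(F')=s^{bj}z(F)$.
This gives the inequality. If $F'=F$ and $j\neq0$, then $b=0$ and
$f_0(X_1+jr)=f_0(X_1)$, which is impossible.
\end{proof}

\begin{lemma}\label{count}
Let $I\subseteq\{0,\dots,T-1\}$ have cardinality $\rho T$, and let $\ell$
be an integer with $1\le\ell\le T$. At least $\rho^2T\ell/2$ pairs
$(i,i')\in I^2$ satisfy $|i-i'|<\ell$.
\end{lemma}

\begin{proof}
Split $\{0,\dots,T-1\}$ into at most $2T/\ell$ blocks of at most $\ell$
consecutive integers. Count the pairs lying in a common block and apply the
Cauchy--Schwarz inequality.
\end{proof}


\section{Interpolation estimates}\label{sec:interp}

Write $z^{(\mu)}=z(z-1)\cdots(z-\mu+1)$. We use the following consequence
of \cite[Lemma 3.1]{NR}, a lemma which refines a formula of Mahler. Let
$z_0,\dots,z_{n-1}\in\bC^*$ have absolute values at most $\varrho$ and
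mutual distances at least $\delta$, where $0<\delta\le1\le\varrho$. Then
any complex numbers $A_{\mu,k}$ satisfy
\begin{equation}\label{mahler}
 \max_{\mu,k}|A_{\mu,k}|\le\Big(\frac{4\varrho}{\delta}\Big)^{nD}
 \max_{0\le i<nD}\Big|\sum_{k=0}^{n-1}\sum_{\mu=0}^{D-1}
      A_{\mu,k}\,i^{(\mu)}z_k^{i-\mu}\Big|.
\end{equation}
We take $n=\lceil T/D\rceil$, so that $n\le D$, $T\le nD\le2T$ and
$n^2D\le4Y$.

\begin{lemma}\label{lagrange}
The space $E_{D-1,n-1}$ has a basis $L_0,\dots,L_{nD-1}$ with
$L_j(\gamma_i)=\delta_{i,j}$ and $\|L_j\|\le e^{O(Y)}$ for $0\le i,j<nD$.
\end{lemma}

\begin{proof}
Any $F\in E_{D-1,n-1}$ can be written as
\[
 F=\sum_{k=0}^{n-1}\sum_{\mu=0}^{D-1}A_{\mu,k}\,s^{-\mu k}
   \Big(\frac{X_1-\xi}{r}\Big)^{(\mu)}\Big(\frac{X_2}{\eta}\Big)^k,
\]
and then $\|F\|\le e^{O(D\Lambda+nD)}\max|A_{\mu,k}|$. The value
$F(\gamma_i)$ is the double sum in \eqref{mahler} with $z_k=s^k$, and we
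may take $\log(4\varrho/\delta)\ll n$. Hence
$\|F\|\le e^{O(Y)}\max_{0\le i<nD}|F(\gamma_i)|$. The lemma follows because
$E_{D-1,n-1}$ has dimension $nD$.
\end{proof}

The next proof adapts that of \cite[Proposition 3.4]{NR} to
$\bP^1\times\bP^1$.

\begin{prop}\label{interp:prop}
Let $J$ be a non-empty subset of $\{0,\dots,T-1\}$ and let
$\alpha\in(\bP^1\times\bP^1)(\bC)$. There exists $R_\alpha\in E_{D,D}$ with
$\|R_\alpha\|\le e^{O(Y)}$,
\[
 \max_{i\in J}|R_\alpha(\gamma_i)|\le e^{-U+O(DT)} \et
 \log|R_\alpha|_\alpha\ge-\max_{i\in J}a_i(\alpha)-O(Y).
\]
\end{prop}

\begin{proof}
Choose a monomial $M\in E_{D-1,n-1}$ with $|M|_\alpha=1$. We have
$M=\sum_jM(\gamma_j)L_j$ and
$|M(\gamma_j)|\le e^{O(D\Lambda+nT)}\le e^{O(Y)}$. Thus
$|L_j|_\alpha\ge e^{-O(Y)}$ for some $j$. Let $M'\in E_{1,D-n+1}$ be a
monomial with $|M'|_\alpha=1$. If $j\notin J$, we take $R_\alpha=M'L_j$. If
$j\in J$ and $a_j(\alpha)=U$, we take $R_\alpha=e^{-U}M'L_j$.

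Suppose finally that $j\in J$ and $a_j(\alpha)<U$. For $x,z\in\bC$, we have
\[
 \frac{|x-z|}{\max\{1,|x|\}}\ge\frac{\min\{1,|x-z|\}}{2+|z|}.
\]
So one of the polynomials $X_1-\xi-jr\in E_{1,0}$ and
$X_2-\eta s^j\in E_{0,1}$, say $F$, satisfies
$|F|_\alpha\ge e^{-a_j(\alpha)-O(T)}$. This is also clear when
$\alpha\notin\bC^2$. We take $R_\alpha=M''FL_j$, where $M''$ is a monomial
of the complementary bidegree with $|M''|_\alpha=1$. This polynomial
vanishes at $\gamma_i$ for each $i\in J$.
\end{proof}

The last lemma is used only for Proposition \ref{sharp}.

\begin{lemma}\label{lower}
Suppose that $|s|>1$. Fix $\sigma'$ with $1<\sigma'<2$ and put
$N=\lfloor D^{\sigma'}\rfloor$. Let $P\in E_{D,D}$ be a non-zero polynomial
with integer coefficients such that $|P(\gamma_i)|<e^{-2/|r|}$ for
$0\le i\le2N$. If $D$ is large enough, then
$\log\|P\|\gg D^{2\sigma'-1}$.
\end{lemma}

\begin{proof}
Put $b=\deg_{X_2}P$ and write
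\[
 u_i=s^{-bi}P(\gamma_i)=\sum_{k=0}^bp_k(i)s^{-ki}.
\]
Here the $p_k$ are polynomials of degree at most $D$, and
$|p_k(i)|\le\|P\|e^{O(D\Lambda)}$ for $0\le i\le2N$. If $g=\deg p_0$, the
leading coefficient $c$ of $p_0$ satisfies $|c|\ge|\eta|^b|r|^g$. Let $S$
be the shift operator on sequences. If $b=0$, then $(S-1)^gu$ is the
constant $g!\,c$. This gives
$\max_{0\le i\le g}|u_i|\ge g!\,|r/2|^g\ge e^{-2/|r|}$, against the
hypothesis. So $b\ge1$.

Put $m=\lfloor N/(D+1)\rfloor$. The operator
$(S-1)^g\prod_{k=1}^{m-1}(S-s^{-k})^{D+1}$ has degree at most $N$, and the
absolute values of its coefficients have sum at most $e^{O(D)}$. It
annihilates the terms of $u$ with $1\le k<m$. It maps the term with $k=0$
to the constant $g!\,c\prod_{k=1}^{m-1}(1-s^{-k})^{D+1}$, of absolute value
at least $e^{-O(D)}$. Applying it to $u$ and evaluating at $i=N$, we get
\[
 e^{-O(D)}\le e^{O(D)}|s|^{-N}+\|P\|e^{O(D\Lambda)}|s|^{-mN}.
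\]
As $D\Lambda=o(N)$, this yields $\log\|P\|\gg mN\gg D^{2\sigma'-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
(i) At least $\exp(D^{2+\beta}/2)$ polynomials of degree at most $D$ have
integer coefficients in $[0,e^{D^\beta}]$. Their values at
$\gamma_0,\dots,\gamma_{T-1}$ are bounded by
$\exp(D^\beta+O(DT))=\exp(o(U_D))$. The corresponding region of $\bC^T$ is
covered by $\exp((2+o(1))TU_D)=\exp((2/5+o(1))D^{2+\beta})$ sets of
diameter $e^{-U_D}$. Two of the polynomials fall in the same set, and we
take their difference. This argument is also valid for $0<\sigma<1$.

(ii) As $1\le\beta<3$, we can choose $\sigma'>0$ with
$\max\{\nu,\beta\}-1<\sigma'<(\beta+1)/2$. Put $D'=\lfloor D/2\rfloor$ and
let $P$ be given by (i) for $D'$ and $\sigma'$. Then $X_2^{D'}P$ is a
solution. For $i<\kappa(D')^{\sigma'}$, this follows from
$2+\beta-\sigma'>1+\sigma'>\nu$. For the other indices $i<T$, it follows
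from $|P(\gamma_i)|\le\exp(D^\beta+O(D\Lambda))$ and
$-D'\log|\eta s^i|\gg D^{1+\sigma'}$.

(iii) Suppose that $P_D$ is a non-zero solution. If $|s|>1$, choose
$\sigma'$ with $(\beta+1)/2<\sigma'<\sigma$. Lemma \ref{lower} then
contradicts $\|P_D\|\le e^{D^\beta}$. If $|s|<1$, we may also require
$\sigma'<\nu-1$. We get the same contradiction by applying the lemma to
$X_2^DP_D(X_1,X_2^{-1})$ and to the points $(\xi,\eta^{-1})$ and
$(r,s^{-1})$, since the relevant values are at most
$\exp(O(D^{1+\sigma'})-D^\nu)$.
\end{proof}


\section{Heights and separation of common zeros}\label{sec:zeros}

\begin{definition}
Let $I\subseteq\{0,\dots,T-1\}$. A \emph{$(Y,U)$-pair on $I$} consists of
polynomials $P,Q\in E_{D,D}$ with integer coefficients which have finitely
many common zeros in $\bP^1\times\bP^1$ and satisfy
\[
 \|P\|,\|Q\|\le e^Y \et |P(\gamma_i)|,|Q(\gamma_i)|\le e^{-U}\quad(i\in I).
\]
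\end{definition}

In this section, we fix such a pair and denote by $W$ its set of common
zeros. We put $W_i=\{\alpha\in W\,;\,a_i(\alpha)\ge Y\}$. The sets $W_i$
are pairwise disjoint and contained in $\bC\times\bC^*$. The following
lemma is classical; the determinant of the map in (i) is Dixon's resultant
\cite{Di}.

\begin{lemma}\label{koszul}
{\rm(i)} Let $R\in E_{D,D}$. The linear map
\[
 E_{2D-1,D-1}^3\longrightarrow E_{3D-1,2D-1},\qquad
 (F_1,F_2,F_3)\longmapsto F_1P+F_2Q+F_3R,
\]
between spaces of dimension $6D^2$, is bijective if and only if $R$ has no
zero in $W$.

{\rm(ii)} For each $\alpha\in W$, some element of $E_{2D-1,2D-1}$ vanishes
on $W\setminus\{\alpha\}$ but not at $\alpha$.
\end{lemma}

\begin{proof}
On $\bP^1\times\bP^1$, the sheaf $\cO(k,l)$ has no cohomology if $k=-1$ or
$l=-1$, and no $H^1$ if $k,l\ge0$. If $R$ has no zero in $W$, the Koszul
complex
\[
 0\to\cO(-1,-D-1)\to\cO(D-1,-1)^3\to\cO(2D-1,D-1)^3\to\cO(3D-1,2D-1)\to0
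\]
is exact, and so its last map is bijective on global sections. If $R$ has a
zero in $W$, the whole image vanishes there. This proves (i). If $\cI$ is
the ideal sheaf defined by $P$ and $Q$, the exact sequence
\[
 0\to\cO(-1,-1)\to\cO(D-1,D-1)^2\to\cI(2D-1,2D-1)\to0
\]
gives $H^1(\cI(2D-1,2D-1))=0$, and (ii) follows.
\end{proof}

\begin{prop}\label{resultant}
There are positive integers $m_\alpha$ $(\alpha\in W)$, equal at conjugate
points, with $\sum m_\alpha=2D^2$ and
\begin{equation}\label{bezout}
 \sum_{\alpha\in W}m_\alpha w(\alpha)\ll D^2Y,
\end{equation}
such that, for every subset $J$ of $I$,
\begin{equation}\label{mass}
 \sum_{i\in J}\sum_{\alpha\in W_i}m_\alpha a_i(\alpha)\ge|J|\,U-O(D^2Y).
\end{equation}
\end{prop}

\begin{proof}
Let $\Delta(R)$ be the determinant of the map in Lemma \ref{koszul}~(i)
with respect to the monomial bases. It is a form of degree $2D^2$ on
$E_{D,D}$ with integer coefficients. Its zero set is the union of the
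distinct hyperplanes $\ev_\alpha=0$ $(\alpha\in W)$, where $\ev_\alpha$ is
evaluation at a fixed choice of algebraic coordinates of $\alpha$. So
$\Delta$ is a constant multiple of $\prod\ev_\alpha^{m_\alpha}$, for
positive integers $m_\alpha$ with sum $2D^2$. By unique factorization,
these are equal at conjugate points.

We have $|\ev_\alpha(R)|=\|\ev_\alpha\|\,|R|_\alpha$, and the coefficient
vector of $\ev_\alpha$ has projective height $Dh(\alpha)$. Gauss's lemma
and the product formula therefore give
\begin{equation}\label{poisson}
 \log|\Delta(R)|=\log c+D\sum_{\alpha\in W}m_\alpha h(\alpha)
   +\sum_{\alpha\in W}m_\alpha\log|R|_\alpha,
\end{equation}
where $c\ge1$ is the content of $\Delta$.

By Jensen's formula, the mean of $\log|\sum_k\zeta_kz_k|$ over the torus
$|\zeta_k|=1$ is at least $\log\max|z_k|$. Average \eqref{poisson} over the
polynomials $R$ whose coefficients all have absolute value $1$. This yields
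\[
 D\sum m_\alpha h(\alpha)\le4D^2Y+\log\big((6D^2)!\big)\ll D^2Y,
\]
and \eqref{bezout} follows.

For \eqref{mass}, we may assume that $J\neq\emptyset$. Let $R_\alpha$
$(\alpha\in W)$ be given by Proposition \ref{interp:prop}. The same
averaging provides $R=\sum\zeta_\alpha R_\alpha$, with $|\zeta_\alpha|=1$,
such that
\begin{equation}\label{Delta:low}
 \log|\Delta(R)|\ge\sum_{\alpha\in W}m_\alpha\log|R_\alpha|_\alpha
 \ge-\sum_{i\in J}\sum_{\alpha\in W_i}m_\alpha a_i(\alpha)-O(D^2Y).
\end{equation}
Here we used that $\max_{i\in J}a_i(\alpha)<Y$ outside
$\bigcup_{i\in J}W_i$.

Each column $F$ of $\Delta(R)$ is the product of $P$, $Q$ or $R$ by a
monomial. So $\|F\|\le e^{O(Y)}$ and $|F(\gamma_i)|\le\epsilon$ for
$i\in J$, where $\epsilon=e^{-U+c_1DT}$ with a constant $c_1$. Note that
$|J|DT\le D^2Y$. If $\epsilon>1$, then \eqref{mass} is therefore trivial.
Otherwise, write $F=F'+F''$ with $F''=\sum_{i\in J}F(\gamma_i)L_i$. Then
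$\|F'\|\le e^{O(Y)}$ and $\|F''\|\le\epsilon e^{O(Y)}$. Each $F'$ vanishes
at $\gamma_i$ for all $i\in J$, and these conditions define a subspace of
codimension $|J|$ of $E_{3D-1,2D-1}$. When we expand $\Delta(R)$ by
multilinearity, each non-zero term thus has at least $|J|$ columns of type
$F''$. Hence
\[
 \log|\Delta(R)|\le|J|\log\epsilon+O(D^2Y)\le-|J|\,U+O(D^2Y).
\]
Comparison with \eqref{Delta:low} gives \eqref{mass}.
\end{proof}

We now come to the separation inequality. Its right hand side is linear in
the set $B$, whereas the bound of \cite[Proposition 4.2]{NR} involves
products of degrees and heights.

\begin{prop}\label{separation}
Let $j\in\bZ$, and let $B$ be a subset of $\bC^2\cap(W\cup\tau^jW)$ which
is stable under conjugation over $\bQ$. For any $B_0\subseteq B$ and any
map $\pi\colon B_0\to B\setminus B_0$, we have
\[
 \sum_{\alpha\in B_0}\log\frac{1}{\|\alpha-\pi(\alpha)\|}\le O(w(B)).
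\]
\end{prop}

\begin{proof}
By shrinking $B_0$, we may assume that all these distances are at most $1$.
For any $\alpha\in\bC^2$, some polynomial of $E_{2D,2D}$ vanishes on
$(W\cap\bC^2)\setminus\{\alpha\}$ but not at $\alpha$: use Lemma
\ref{koszul}~(ii) if $\alpha\in W$, and take $P$ or $Q$ otherwise. By
translation, the same holds for $\tau^jW$. Taking products, we see that the
evaluation map $E_{4D,4D}\to\bC^B$ is surjective. So there are $|B|$
monomials $M_k\in E_{4D,4D}$ with
\[
 \delta:=\det\big(M_k(\alpha)\big)_{\alpha\in B,\,1\le k\le|B|}\neq0.
\]

For $\alpha=(x,y)$, put
$\langle\alpha\rangle=\max\{1,|x|\}\max\{1,|y|\}$. Define
$\langle\alpha\rangle_v$ likewise at each place $v$ of a Galois number
field containing the coordinates of the points of $B$. At a finite place,
we have $|\delta|_v\le\prod_{\alpha\in B}\langle\alpha\rangle_v^{4D}$. At
an infinite place, we have $|\delta|_v=|\delta|$ and
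$\prod\langle\alpha\rangle_v=\prod\langle\alpha\rangle$, because
conjugation permutes $B$. The product formula gives
\[
 \log|\delta|\ge4D\sum_{\alpha\in B}\big(\log\langle\alpha\rangle-h(\alpha)\big).
\]
Now, for each $\alpha\in B_0$, subtract the row of $\pi(\alpha)$ from the
row of $\alpha$. The entries of the new row are bounded by
$8D(4\langle\alpha\rangle)^{4D}\|\alpha-\pi(\alpha)\|$. Since
$|B|\le(4D+1)^2$, we obtain
\[
 \log|\delta|\le4D\sum_{\alpha\in B}\log\langle\alpha\rangle
  +\sum_{\alpha\in B_0}\log\|\alpha-\pi(\alpha)\|+O(D|B|).
\]
The result follows from these two estimates, as $D\le Y$.
\end{proof}


\section{Construction of pairs of polynomials}\label{sec:pairs}

\begin{prop}\label{pair:prop}
Assume the hypotheses of Theorem \ref{main}.
\begin{itemize}
\item[(i)] If $\beta\ge\sigma+1$, there is a $(Y,U)$-pair on
 $\{0,\dots,T-D-1\}$ with $Y=c_2D^\beta\ge DT$ and $U=U_D/2$. The constant
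 $c_2$ does not depend on $C$.
\item[(ii)] If $\beta<\sigma+1$, there is a $(Y,U)$-pair on a set $I$ with
 $|I|\ge T/(32\Lambda^6)$, where $Y=D^\beta\Lambda^5$ and
 $U=U_D\Lambda^{-2}$.
\end{itemize}
\end{prop}

These parameters satisfy \eqref{YU}, because $\beta\ge2\sigma-1\ge\sigma$
and $C$ is large. More precisely, $K\gg C$ in (i) and $K\ge\Lambda^{43}$ in
(ii).

\begin{proof}
In both cases, $DT=o(U_D\Lambda^{-2})$. So factors $e^{O(DT)}$ in the
values at the points $\gamma_i$ will be harmless. We begin with two
remarks.

First, it suffices to find non-zero $P,Q\in\bZ[X_1,X_2]$ of degree at most
$D$, coprime over $\bQ$, which satisfy the required estimates with room for
factors $e^{O(D\Lambda)}$ in the norms and $e^{O(DT)}$ in the values.
Indeed, choose $z\in\{0,\dots,D\}$ such that neither $X_1-z$ nor $X_2-z$
divides $Q$. Multiply $P$ by powers of these so that both of its partial
degrees become $D$. The two forms of bidegree $(D,D)$ then have no common
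component.

Second, let $R\in\bZ[X_1,X_2]$ have degree between $1$ and $D$, and suppose
that $R,R^{[j_1]},\dots,R^{[j_M]}$ have no common factor over $\bQ$. Then
$R$ is coprime to some combination
\begin{equation}\label{comb}
 z_1R^{[j_1]}+\cdots+z_MR^{[j_M]}\quad\text{with}\quad
 z_1,\dots,z_M\in\{0,\dots,D\}.
\end{equation}
Indeed, $(z_1,\dots,z_M)$ has only to avoid at most $D$ proper subspaces of
$\bQ^M$.

Now write $P_D=cX_2^gG$, where $c\in\bZ$ and $G$ is a product of
irreducible elements $F\neq\pm X_2$ of $\bZ[X_1,X_2]$ of positive degree.
Then $|G(\gamma_i)|\le e^{-U_D+O(DT)}$ for $0\le i<T$. By Gel'fond's
inequality \cite[Ch.~III]{Ge}, the function $\log\|\cdot\|$ is additive up
to $O(D)$ on products of degree at most $D$. Thus, counting factors with
multiplicity,
\begin{equation}\label{gelfond}
 \sum_F(\log\|F\|+\deg F)\ll D^\beta,
\end{equation}
and every partial product has norm at most $e^{O(D^\beta)}$.

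(i) By Lemma \ref{factors}, a common factor of $G,G^{[1]},\dots,G^{[D]}$
would give $D+1$ non-proportional irreducible factors of $G$. So there is
none, and we take $P=G$ and $Q$ as in \eqref{comb}. The estimates follow
from \eqref{translate}, since $\beta\ge2$.

(ii) For each factor $F$, put
\[
 \lambda(F)=\frac{\log\|F\|+\deg F}{\deg_{X_2}F}\in[1,\infty].
\]
Let $k_0$ be the largest integer with $2^{k_0}\le D\Lambda^{-4}$. For
$0\le k<k_0$, let $G_k$ be the product of the factors with
$2^k\le\lambda(F)<2^{k+1}$. Let $G_{k_0}$ be the product of the remaining
ones. By \eqref{gelfond},
\begin{equation}\label{degGk}
 \deg_{X_2}G_k\ll2^{-k}D^\beta\qquad(0\le k\le k_0).
\end{equation}
Since $G=\prod G_k$ and $k_0+1\le2\Lambda$, the sets
\[
 I_k=\big\{i\,;\ 0\le i<T,\ |G_k(\gamma_i)|\le e^{-U_D/(3\Lambda)}\big\}
 \qquad(0\le k\le k_0)
\]
cover $\{0,\dots,T-1\}$.

\subsection*{Case 1}
Suppose that $|I_k|=\rho T$ with $\rho\ge1/(2\Lambda^3)$ for some $k<k_0$.

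Put $\ell=\lceil2^{k+6}/\rho\rceil$. Then $\ell\ll2^k\Lambda^3$, and so
$\ell\le T$. At most $2^{k+4}\rho T\le\rho^2T\ell/4$ pairs in $I_k^2$
satisfy $|i-i'|<2^{k+3}$. By Lemma \ref{count}, at least $\rho^2T\ell/8$
pairs then satisfy $2^{k+3}\le i'-i<\ell$. So, for some $j$ with
$2^{k+3}\le j<\ell$, the set $I=I_k\cap(I_k-j)$ has at least
$\rho^2T/8\ge T/(32\Lambda^6)$ elements.

We take $P=G_k$ and $Q=G_k^{[j]}$. By \eqref{translate} and \eqref{degGk},
their norms are at most $\exp(O(D^\beta\Lambda^3))$, and their values are
small enough for $i\in I$. If they were not coprime, $G_k$ would have
factors $F,F'$ with $F'$ proportional to $\Phi^j(F)$. Lemma \ref{factors}
would give $j\log2\le\lambda(F)+\lambda(F')<2^{k+2}$, which is false.

\subsection*{Case 2}
Otherwise, $I_{k_0}$ contains all but at most $T\Lambda^{-2}$ of the
integers $0,\dots,T-1$.

Put $R=G_{k_0}$, $\kappa'=(1+\kappa)/2$ and
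$M=\lfloor\Lambda/\log\kappa'\rfloor+1$. By Lemma \ref{factors}, a given
irreducible factor of $R$ divides $R^{[j]}$ for at most $D$ values of $j$.
Choose $j_1,\dots,j_M$ independently and uniformly among the integers of
$[0,\kappa'D]$. The probability that $R,R^{[j_1]},\dots,R^{[j_M]}$ have a
common factor is at most $D(\kappa')^{-M}<1$. Fix a choice for which they
have none, and take $P=R$ and $Q$ as in \eqref{comb}. By \eqref{translate}
and \eqref{degGk}, their norms are at most $\exp(O(D^\beta\Lambda^4))$.
Their values are small enough on the set $I$ of those $i$ for which
$i,i+j_1,\dots,i+j_M$ all lie in $I_{k_0}$. Finally,
\[
 |I|\ge T-\kappa'D-(M+1)T\Lambda^{-2}\gg T.\qedhere
\]
\end{proof}


\section{Construction of algebraic approximations}\label{sec:approx}

We now pass from a $(Y,U)$-pair to a single algebraic point close to
$\gamma_0$. We keep the notation $W$, $W_i$, $m_\alpha$ of Section
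\ref{sec:zeros}.

\begin{prop}\label{approx1}
Suppose that there is a $(Y,U)$-pair on $I=\{0,\dots,T-D-1\}$, that
$Y\ge DT$, and that $K$ exceeds a suitable constant. Then there exists
$\omega\in\Qbar^2$ with
\[
 d(\omega)w(\omega)\ll D^2Y/T \et a_0(\omega)\gg K\,d(\omega)w(\omega).
\]
\end{prop}

\begin{proof}
Put $N=\lfloor(T-D)/3\rfloor$ and $J=\{N,\dots,2N-1\}$. We have $N\gg T$
because $\kappa>1$. For $\alpha\in W_i$ with $i\in J$, write $t(\alpha)=i$
and $a(\alpha)=a_i(\alpha)$. By \eqref{mass} and \eqref{bezout}, the sum of
$m_\alpha a(\alpha)$ over these points is
$\gg K\sum_{\alpha\in W}m_\alpha w(\alpha)$. So there is a full set of
conjugates $Z\subseteq W$ such that $Z_0=Z\cap\bigcup_{i\in J}W_i$
satisfies
\begin{equation}\label{goodZ}
 \sum_{\alpha\in Z_0}a(\alpha)\gg Kw(Z).
\end{equation}
In particular $Z\subseteq\bC\times\bC^*$. As $Y\ge DT$, the first estimate
in \eqref{heights} gives $w(\tau^jZ)\asymp w(Z)$ for $|j|\le T$.

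Let $|j|<N$ and $\alpha\in Z_0$. The index $i=t(\alpha)+j$ lies in $I$, and
$\|\tau^j\alpha-\gamma_i\|\le e^{O(T)-a(\alpha)}\le1$. Since
$|P(\gamma_i)|\le e^{-U}\le e^{-a(\alpha)}$, the mean value inequality
gives $|P(\tau^j\alpha)|\le e^{O(Y)-a(\alpha)}$. Thus
\[
 \sum_{\alpha\in Z_0}\log|P(\tau^j\alpha)|
 \le O(w(Z))-\sum_{\alpha\in Z_0}a(\alpha).
\]
If $K$ is large, \eqref{goodZ} and \eqref{liou2} force $P$ to vanish on
$\tau^jZ$. The same holds for $Q$. So $W$ contains the disjoint union
$B=\bigcup_{|j|<N}\tau^jZ$, and \eqref{bezout} yields
\begin{equation}\label{sizeZ}
 Tw(Z)\asymp w(B)\ll D^2Y.
\end{equation}

Choose $\alpha^*\in Z_0$ with $a(\alpha^*)$ maximal. The points
$\tau^{i-t(\alpha)}\alpha$ with $i\in J$ and $\alpha\in Z_0$ are distinct
elements of $B$. Let $B_0$ consist of those with $\alpha\neq\alpha^*$, and
put $\pi(\tau^{i-t(\alpha)}\alpha)=\tau^{i-t(\alpha^*)}\alpha^*$. By
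\eqref{close} and Proposition \ref{separation},
\[
 N\sum_{\alpha\in Z_0\setminus\{\alpha^*\}}a(\alpha)\ll w(B)\ll Tw(Z).
\]
If $K$ is large, \eqref{goodZ} then gives $a(\alpha^*)\gg Kw(Z)$. The point
$\omega=\tau^{-t(\alpha^*)}\alpha^*$ has $a_0(\omega)=a(\alpha^*)$ and
$d(\omega)w(\omega)\asymp w(Z)$. In view of \eqref{sizeZ}, it has the
required properties.
\end{proof}

When $Y<DT$, a long translation may change the weight of a point
considerably. The next proof uses only translations whose cost is
controlled by the weight. It then shows that these must in fact reach
across the whole interval.

\begin{prop}\label{approx2}
Suppose that there is a $(Y,U)$-pair on a set $I$ with
$|I|\ge T/(32\Lambda^6)$, that $U\le D^{\beta+2}$, and that
$K\ge\Lambda^{31}$. Then there exists $\omega\in\Qbar^2$ with
\[
 d(\omega)w(\omega)\ll\Lambda^{18}D^2Y/T \et
 a_0(\omega)\gg K\Lambda^{-21}d(\omega)w(\omega).
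\]
\end{prop}

\begin{proof}
\emph{Step 1: points of comparable size.}
Let $J$ be the set of $i\in I$ with
$\sum_{\alpha\in W_i}m_\alpha a_i(\alpha)<U/2$. By \eqref{mass}, we have
$|J|\ll T/K$, and so $|I\setminus J|\gg T\Lambda^{-6}$. We say that
$\alpha\in W_i$ has type $(A,m,H)$ if
\[
 A\le a_i(\alpha)<2A,\qquad m\le m_\alpha<2m,\qquad H\le w(\alpha)<2H,
\]
where $A/Y$, $m$ and $H/Y$ belong to $\{1,2,4,\dots\}$. By \eqref{bezout}
and the bound on $U$, only $O(\Lambda^3)$ types occur. So there are a type
$(A,m,H)$ and a set $I'\subseteq I$, with
\[
 \rho:=|I'|/T\gg\Lambda^{-9},
\]
such that, for each $i\in I'$, the number $n_i$ of points of $W_i$ of that
type satisfies $n_imA\gg U\Lambda^{-3}$. For each $i\in I'$, select one
such point $\alpha_i$. The set
\[
 B=\{\alpha\in W\cap\bC^2\,;\ m\le m_\alpha<2m,\ H\le w(\alpha)<2H\}
\]
is stable under conjugation, and \eqref{bezout} gives
\begin{equation}\label{sizeB}
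 mH|B|\ll D^2Y.
\end{equation}

Apply Proposition \ref{separation} to $B$ and to the map which sends, for
each $i\in I'$, the other $n_i-1$ points to $\alpha_i$. With \eqref{close}
and \eqref{sizeB}, this gives
\[
 \sum_{i\in I'}(n_i-1)mA\ll D^2Y.
\]
On the other hand,
$\sum_{i\in I'}n_imA\gg|I'|U\Lambda^{-3}\gg K\Lambda^{-12}D^2Y$. Hence
$|I'|mA$ is at least half of the latter sum, and so $mA\gg U\Lambda^{-3}$.
By \eqref{sizeB}, this implies
\begin{equation}\label{largeA}
 TA\gg K\Lambda^{-3}H|B|.
\end{equation}

\emph{Step 2: comparison of the selected points.}
Put $\omega_i=\tau^{-i}\alpha_i$ for $i\in I'$, so that
$a_0(\omega_i)\ge A$. For $j\ge1$, let $N_j$ be the number of $i\in I'$
with $i+j\in I'$ and $\omega_i\neq\omega_{i+j}$. For such $i$, the points
$\tau^j\alpha_i$ and $\alpha_{i+j}$ are distinct, and $a_{i+j}$ is at least
$A$ at both. As $A\ge Y$, the $2N_j$ points obtained in this way are all
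distinct. Proposition \ref{separation}, applied to $B\cup\tau^jB$, together
with \eqref{close} and \eqref{heights}, gives $N_jA\ll(H+Dj)|B|$. So, by
\eqref{largeA},
\[
 N_j\ll\Big(1+\frac{Dj}{H}\Big)\frac{\Lambda^3T}{K}.
\]
Set $\ell=\min\{T,\lceil29H/(\rho D)\rceil\}$. The number of pairs
$(i,i')\in(I')^2$ with $|i-i'|<\ell$ and $\omega_i\neq\omega_{i'}$ is then
$O(\ell\rho^{-1}\Lambda^3T/K)$. This is at most $\rho^2T\ell/4$, since
$\rho^3K\gg\Lambda^4$. By Lemma \ref{count}, at least $\rho^2T\ell/4$ pairs
have $\omega_i=\omega_{i'}$. So there is a point $\omega$ for which the set
$I''=\{i\in I'\,;\,\omega_i=\omega\}$ has at least $\rho\ell/4$ elements.

\emph{Step 3: degree and height of $\omega$.}
For $i,i'\in I''$, we have $\alpha_{i'}=\tau^{i'-i}\alpha_i$, and
\eqref{heights} gives
\[
 |i-i'|\log2\le h(\alpha_i)+h(\alpha_{i'})<4H/D.
\]
As $H\ge D$, it follows that $|I''|\le7H/D$, and so
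$\ell\le28H/(\rho D)$. By the definition of $\ell$, this forces $\ell=T$.
Therefore
\[
 |I''|\ge\rho T/4 \et DT\le28H/\rho.
\]
The set $B$ contains the conjugates of $\tau^i\omega$ for each $i\in I''$,
so $d(\omega)\le|B|/|I''|\le4|B|/(\rho T)$. Moreover, \eqref{heights} gives
$w(\omega)\le2H+O(DT)\ll H/\rho$. Thus
\[
 d(\omega)w(\omega)\ll\rho^{-2}H|B|/T\ll\Lambda^{18}H|B|/T.
\]
The first estimate of the proposition now follows from \eqref{sizeB}. The
second follows from \eqref{largeA}, since $a_0(\omega)\ge A$.
\end{proof}


\section{Proof of the main theorem}

Assume the hypotheses of Theorem \ref{main}. For each large $D$, let $Y_D$
be the value of $Y$ in Proposition \ref{pair:prop}. Let $\omega_D$ be the
point given by Proposition \ref{approx1} if $\beta\ge\sigma+1$, and by
Proposition \ref{approx2} otherwise. Put
$v_D=d(\omega_D)(Y_D+Dh(\omega_D))$. Since $T\ge D$, we obtain
\begin{equation}\label{final}
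 v_D\le M_DDY_D \et \|\omega_D-\gamma_0\|\le\exp(-4M_Dv_D)
\end{equation}
for the following choice of $M_D\ge1$. If $\beta\ge\sigma+1$, we take for
$M_D$ a constant, independent of $C$, for which the first inequality holds.
The second then holds for $C$ large enough, because $K\gg C$. If
$\beta<\sigma+1$, we have $K\ge\Lambda^{43}$ and we take
$M_D=(\log D)^{20}$. In both cases, $(M_D)$ and $(Y_D)$ are non-decreasing
sequences whose consecutive ratios tend to $1$.

Suppose that $\omega_D\neq\omega_{D+1}$ for some large $D$, and put
$v=\min\{v_D,v_{D+1}\}$. As $Y_D\ge D$, we have
\[
 v_Dv_{D+1}\ge DY_D\,d(\omega_D)d(\omega_{D+1})
   \big(1+h(\omega_D)+h(\omega_{D+1})\big).
\]
So \eqref{liou1} and the first inequality in \eqref{final} give
\[
 -\log\|\omega_D-\omega_{D+1}\|\le\frac{v_Dv_{D+1}}{DY_D}\le2M_Dv.
\]
By the second inequality in \eqref{final}, the left hand side is at least
$4M_Dv-\log2$. This is a contradiction, since $M_Dv\ge1$.

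The sequence $(\omega_D)$ is therefore eventually constant. It converges to
$\gamma_0$ because $v_D\ge Y_D$ tends to infinity. Hence
$\gamma_0=(\xi,\eta)$ is algebraic.

Finally, we now have $d(\gamma_i)\ll1$ and $h(\gamma_i)\ll T$ for
$0\le i<T$. By \eqref{liou2}, a non-zero value $P_D(\gamma_i)$ would satisfy
$\log|P_D(\gamma_i)|\ge-O(D^\beta+DT)$. Since $D^\beta+DT=o(U_D)$, all
these values vanish when $D$ is large enough.\qed

\end{document}
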